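# A short proof of Schiffmann's generation theorem for perverse sheaves on weighted projective lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schiffmann attached to a weighted projective line an algebra with a basis of simple perverse sheaves. He proved that certain constant sheaves generate its torsion part and, in genus zero, topologically generate the whole algebra. We give a short proof of both statements. The first follows from two norm estimates in a positive definite bialgebra. The second follows from one induction on supports.

## 1. The theorem

### Sheaves

Let $X$ be a smooth projective curve over an algebraically closed field $k$. Let $G\subset\operatorname{Aut}X$ be a finite group acting tamely, with quotient $\pi:X\to\mathbb P^1$ branched at $\lambda_1,\dots,\lambda_N$. A *sheaf* on $X$ means a $G$-equivariant coherent sheaf. These form the category of coherent sheaves on a weighted projective line, and we use its basic properties [GL].

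* The category is hereditary, and $\operatorname{Ext}^1(A,B)^*=\operatorname{Hom}(B,A\otimes\omega_X)$. Every sheaf is the direct sum of a torsion sheaf and a vector bundle. Every bundle is an iterated extension of line bundles. We write $\langle\alpha,\beta\rangle$ for the Euler form on the Grothendieck group, and $\alpha\cdot\beta=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$.
* Over an unbranched point there is one simple sheaf, of class $\delta$. The torsion sheaves over $\lambda_i$ are the nilpotent representations of a cyclic quiver with at least two vertices. The classes $a_{ij}$ of its simple objects are called *exceptional*, and the letter $a$ always denotes such a class. The monoid $\Gamma$ of torsion classes is generated by $\delta$ and the $a_{ij}$, subject only to $\sum_j a_{ij}=\delta$. We have $\delta\cdot\alpha=0$ for all $\alpha$.
* The functor $\pi^*$ on $\operatorname{Coh}\mathbb P^1$ is exact and fully faithful. Its right adjoint, the invariant direct image $\pi_*$, is exact. Put $\mathcal O(n)=\pi^*\mathcal O_{\mathbb P^1}(n)$.

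The stack $\mathcal M_\alpha$ of sheaves of class $\alpha$ is smooth of dimension $-\langle\alpha,\alpha\rangle$. It is of finite type if $\alpha\in\Gamma$.

It is also connected, hence irreducible. Indeed, a sheaf of rank $r$ contains $\mathcal O(n)^r$ for all $n\ll0$. Scaling extension classes connects it to the direct sum of $\mathcal O(n)^r$ and some simple sheaves. The family $(\pi^*k_x)_{x\in\mathbb P^1}$ then connects any two such sums of the same class.

### The algebra

A *word* is a sequence $w=(w_1,\dots,w_s)$ of classes of sheaves, with zero allowed. Its *weight* is $\alpha=\sum w_i$. Let $\mathcal F_w$ be the stack of flags $F=F^0\supset\dots\supset F^s=0$ with $[F^{i-1}/F^i]=w_i$. There are maps
$$\prod_i\mathcal M_{w_i}\xleftarrow{\ p_w\ }\mathcal F_w\xrightarrow{\ q_w\ }\mathcal M_\alpha .$$
The map $q_w$ is a relative flag Quot scheme, so it is projective over quasi-compact open substacks.

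Extensions of $A$ by $B$ form a *vector bundle stack*: locally on the base of a family, it is $[E^1/E^0]$, where the complex of vector bundles $E^0\to E^1$ represents $R\operatorname{Hom}(A,B)$ (see [GHS]). Thus $p_w$ is an iterated vector bundle stack, and $\mathcal F_w$ is smooth and irreducible of dimension
$$d_w=-\sum_{i\le j}\langle w_i,w_j\rangle .$$

We use $\ell$-adic complexes on stacks [LO], ignore Tate twists, and write $D$ for Verdier duality. A vector bundle stack $p$ of rank $\rho$ satisfies $p_!p^*=[-2\rho]$. The associative induction product is
$$K_1\cdots K_s=q_{w!}\,p_w^*(K_1\boxtimes\dots\boxtimes K_s)[\dim p_w].$$
Put $\mathbf 1_\alpha=\overline{\mathbb Q}_\ell[\dim\mathcal M_\alpha]$, and define the *monomial*
$$M_w=\mathbf 1_{w_1}\cdots\mathbf 1_{w_s}=q_{w!}\overline{\mathbb Q}_\ell[d_w].$$

Call a word *basic* if each letter is an exceptional class, $\delta$, or the class of a line bundle. Let $\mathcal P=\bigsqcup\mathcal P_\alpha$ be the set of simple perverse sheaves that occur, up to shift, as summands of basic monomials.

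Put $R=\mathbb Z[v,v^{-1}]$. We identify a semisimple complex with its class, writing $K[1]=vK$. Let $\widehat{\mathfrak U}_\alpha$ consist of the sums $\sum_{P\in\mathcal P_\alpha}c_PP$, with $c_P\in R$, that have finitely many nonzero terms on each quasi-compact open substack. Restriction to these substacks defines its topology. Induction makes $\widehat{\mathfrak U}=\bigoplus\widehat{\mathfrak U}_\alpha$ an algebra, with subalgebra $\mathfrak U^{\rm tor}=\bigoplus_{\alpha\in\Gamma}R\mathcal P_\alpha$.

This is the algebra of [S1] in the language of stacks. The quotients $[Q_n^\alpha/G_n^\alpha]$ used there are quasi-compact open substacks exhausting $\mathcal M_\alpha$, and the transfer functors are the restrictions between them.

**Theorem** (Schiffmann [S1, Theorem 5.1]).

1. *For $X$ of any genus, $\mathfrak U^{\rm tor}$ is generated by the $\mathbf 1_{la}$ and $\mathbf 1_{l\delta}$, for $a$ exceptional and $l\ge1$.*
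2. *If $X$ has genus zero, the subalgebra generated by $\mathfrak U^{\rm tor}$ and the $\mathbf 1_{l[\mathcal O(n)]}$, for $n\in\mathbb Z$ and $l\ge1$, is dense in $\widehat{\mathfrak U}$.*

The statement in [S1] is over $\mathbb C[v,v^{-1}]$ and follows by extension of scalars.

## 2. Earlier work and what is new

Schiffmann's proof occupies §§6–9 and Appendix A.1 of [S1]. The expanded version [S2] also treats genus one.

For part 1, he uses Lusztig's canonical basis theorem for cyclic quivers, its description by aperiodic orbits [L1, L2], and the centre of the cyclic Hall algebra [S0]. He then excludes periodic orbits, proves a semismallness statement, and glues the contributions of different points. For part 2, he uses the root-system classification of indecomposable bundles, an inspection of cases, and nested inductions on rank, degree and Harder–Narasimhan type.

Hennecart [H] describes the analogous perverse sheaves for a single cyclic quiver, using the Fourier transform. Yuan [Y] proves an analogue of the theorem for Frobenius traces on ordinary curves of any genus, using results on the geometric Langlands correspondence. His statement has no orbifold points. I know of no proof of the theorem above other than Schiffmann's.

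What is new here is the proof.

* Part 1 follows from two applications of an elementary norm test (Lemma 3). It needs no Fourier transform, no theorem on canonical bases or cyclic Hall algebras, and no smallness statement. All branch points are handled at once.
* Part 2 follows from one construction, valid for every $P\in\mathcal P$. It needs no root system and no case distinction.

The only deep input is the decomposition theorem with relative hard Lefschetz [BBD, BL]:

> If $f$ is projective and $K$ is a semisimple perverse sheaf of geometric origin, then $f_*K$ is a direct sum of shifted simple perverse sheaves of geometric origin, and ${}^pH^jf_*K\cong{}^pH^{-j}f_*K$. The same holds equivariantly.

It implies that a product of simple perverse sheaves of geometric origin has the form
$$\sum c_PP,\qquad c_P\in\mathbb N[v,v^{-1}],\qquad c_P(v)=c_P(v^{-1}).\tag{1}$$

Several ideas are borrowed. Lemmas 2 and 4 are the standard formulas of Lusztig and Green [L1, Gr]; compare [S1, §5] and [SY]. They are proved below. The norm test varies the Kashiwara–Lusztig characterisation of canonical bases [K, L1]. Obtaining primitive elements by orthogonal projection is an idea of Sevenhant and Van den Bergh [SV]. In part 2, the use of Harder–Narasimhan strata follows [S1], and Lemma 5 is in the spirit of Reineke's resolutions [Re]. No result of [S1] or [S2] is used.

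## 3. Monomials and their restrictions

**Lemma 1.** *For every $\alpha$ there is a basic word $u$ of weight $\alpha$ such that $\overline{\mathbb Q}_\ell$ is a direct summand of $q_{u*}\overline{\mathbb Q}_\ell$. Hence $\mathbf 1_\alpha\in\mathcal P$, and the simple constituents of every monomial lie in $\mathcal P$.*

*Proof.* The sheaf at the geometric generic point of $\mathcal M_\alpha$ has a flag whose factors are simple sheaves or line bundles. If $u$ is its type, the proper map $q_u$ is surjective. Over a dense open substack, $q_{u*}\overline{\mathbb Q}_\ell$ is a sum of shifted irreducible local systems, and its degree zero part contains the constant sheaf. Since the complex is semisimple and $\mathcal M_\alpha$ is smooth, the constant sheaf is a summand globally. The last assertion follows by taking products. ∎

Using the maps $p,q$ for the word $(\beta,\gamma)$, define
$$\operatorname{Res}_{\beta,\gamma}=p_!\,q^*[-\langle\beta,\gamma\rangle].$$

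**Lemma 2.** *Over any quasi-compact open substack of $\mathcal M_\beta\times\mathcal M_\gamma$, the complex $\operatorname{Res}_{\beta,\gamma}M_w$ is a finite iterated extension of the complexes*
$$M_{w'}\boxtimes M_{w''}[n(w',w'')],\qquad n(w',w'')=-\sum_i\langle w_i'',w_i'\rangle-\sum_{i<j}w_i''\cdot w_j' .$$
*There is one term for each letterwise decomposition $w=w'+w''$ into words of weights $\beta$ and $\gamma$.*

*Proof.* Let $Z$ be the stack of flags $F^\bullet$ of type $w$ together with a subsheaf $B\subset F$ of class $\gamma$. By base change, $\operatorname{Res}_{\beta,\gamma}M_w$ is the direct image with compact supports of $\overline{\mathbb Q}_\ell[d_w-\langle\beta,\gamma\rangle]$ from $Z$.

The flag induces flags $A^\bullet$ on $A=F/B$ and $B^\bullet$ on $B$. Their types $w',w''$ define locally closed substacks $Z_{w',w''}$, the flattening strata of the sheaves $F/(F^i+B)$. Only finitely many strata meet the preimage of a quasi-compact open substack.

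The fibre of $Z_{w',w''}\to\mathcal F_{w'}\times\mathcal F_{w''}$ is the stack of extensions of $A^\bullet$ by $B^\bullet$ in the abelian category of chains of sheaves $C^0\leftarrow\dots\leftarrow C^s$. The chain $A^\bullet$ has a filtration whose $i$-th factor is $A^{i-1}/A^i$ in positions $0,\dots,i-1$, with identity maps, and zero afterwards. The complex $R\operatorname{Hom}$ from this factor to $B^\bullet$ is $R\operatorname{Hom}(A^{i-1}/A^i,B^{i-1})$.

Thus $R\operatorname{Hom}(A^\bullet,B^\bullet)$ is perfect of amplitude $[0,1]$, also in flat families. So $Z_{w',w''}$ is a vector bundle stack over $\mathcal F_{w'}\times\mathcal F_{w''}$, of rank $\rho=-\sum_{i\le j}\langle w_i',w_j''\rangle$. It contributes $M_{w'}\boxtimes M_{w''}[n]$, where
$$n=d_w-d_{w'}-d_{w''}-\langle\beta,\gamma\rangle-2\rho.\tag{2}$$
Expanding (2) gives the stated formula. ∎

## 4. A positive definite form

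In this section and the next, all classes lie in $\Gamma$. Write $\beta\le\alpha$ if $\alpha-\beta\in\Gamma$. There are finitely many $\beta\le\alpha$, and $\mathcal P_\alpha$ is finite.

For semisimple complexes $K,L$ on $\mathcal M_\alpha$, put
$$(K,L)=\sum_j\dim H_c^{-j}(\mathcal M_\alpha,K\otimes L)\,v^j=\sum_j\dim\operatorname{Ext}^j(K,DL)\,v^j .$$
Declare different weights orthogonal. This gives a symmetric $R$-bilinear form. Negative Ext groups between perverse sheaves vanish, so Schur's lemma gives
$$(P,P')\in\delta_{P,DP'}+v\mathbb N[[v]]\qquad(P,P'\in\mathcal P_\alpha).$$

Order the field $\mathbb F=\mathbb Q((v))$ by the sign of the lowest nonzero coefficient. Let $H\subset\mathbb F\otimes_R\mathfrak U^{\rm tor}$ be the $\mathbb F$-span of all monomials of torsion weight. It is a graded subalgebra with finite-dimensional graded pieces.

Monomials are Verdier self-dual. By (1), their coefficients therefore satisfy $c_{DP}=c_P$. By linearity, the same holds for every $y=\sum c_PP\in H$. If $c_P=b_Pv^m+O(v^{m+1})$ for all $P$, we obtain
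$$(y,y)=v^{2m}\sum_P b_P^2+O(v^{2m+1}).\tag{3}$$
So **the form is positive definite on $H$**. In particular, orthogonal projections exist in $H_\alpha$ and do not increase $(y,y)$.

**Lemma 3 (norm test).** *Let $x=\sum c_PP\in R\mathcal P_\alpha$ satisfy (1), let $\mathcal B\subset\mathcal P_\alpha$, and let $c\in\mathbb N$. Suppose that some $y\in H_\alpha$ satisfies*
$$y\equiv x\pmod{\mathbb F\mathcal B},\qquad (y,y)\le c+O(v).$$
*Then $c_P\in\mathbb N$ for all $P\notin\mathcal B$, and $\sum_{P\notin\mathcal B}c_P^2\le c$.*

*Proof.* By (3), all coefficients of $y$ lie in $\mathbb Q[[v]]$, and the squares of their constant terms sum to at most $c$. For $P\notin\mathcal B$ the coefficient is $c_P$. It is invariant under $v\mapsto v^{-1}$, so it is constant. ∎

Let $\Delta:H\to H\otimes H$ be the adjoint of multiplication: $(\Delta x,y\otimes z)=(x,yz)$.

**Lemma 4.** *The map $\Delta$ is an algebra homomorphism for the product*
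$$(x_1\otimes x_2)(y_1\otimes y_2)=v^{-|x_2|\cdot|y_1|}\,x_1y_1\otimes x_2y_2,$$
*where $|x|$ denotes the weight of $x$.*

*Proof.* First we show that $H_c^{\rm odd}(\mathcal F_w)=0$ for every torsion word $w$. We have $\mathcal M_a=B\mathbb G_m$. The sheaves $\pi^*k_x$ form an open substack $\mathbb P^1\times B\mathbb G_m$ of $\mathcal M_\delta$, because $\pi^*$ preserves Hom and Ext. Its complement has finitely many points, each the classifying stack of a connected linear group. So $H_c^{\rm odd}$ vanishes for $\mathcal M_a$ and $\mathcal M_\delta$, and hence for $\mathcal F_u$ with $u$ basic. By Lemma 1 it vanishes for every $\mathcal M_\alpha$, and hence for every $\mathcal F_w$.

Next we claim that $H_c^j(M_w\otimes M_u)=0$ unless $j\equiv d_w+d_u\pmod 2$. We have just proved this when $u$ has one letter. Suppose $u$ is the concatenation of shorter words $u',u''$ of weights $\beta,\gamma$. By the projection formula and Lemma 2, $R\Gamma_c(M_w\otimes M_u)$ is an iterated extension of the complexes
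$$R\Gamma_c(M_{w'}\otimes M_{u'})\otimes R\Gamma_c(M_{w''}\otimes M_{u''})[n(w',w'')].$$
By induction, (2), and the identity $d_u=d_{u'}+d_{u''}-\langle\beta,\gamma\rangle$, all of them have cohomology only in degrees congruent to $d_w+d_u$. This proves the claim.

It also shows that all connecting maps vanish, so the Poincaré series of these complexes add up. In other words,
$$\Delta M_w=\sum_{w=w'+w''}v^{n(w',w'')}M_{w'}\otimes M_{w''}.$$
By the formula for $n$, this equals $\Delta(\mathbf 1_{w_1})\cdots\Delta(\mathbf 1_{w_s})$. ∎

A homogeneous element $x$ of nonzero weight is *primitive* if $\Delta x=x\otimes1+1\otimes x$. Equivalently, $x$ is orthogonal to every product of two elements of nonzero weight.

## 5. Proof of part 1

Let $W$ be the $R$-subalgebra generated by the $\mathbf 1_{la}$ and $\mathbf 1_{l\delta}$. Note that $W\subset H$. We prove $\mathcal P_\alpha\subset W$ by induction on $\alpha$. Assume that $\alpha\ne0$ and that the assertion holds for all $\beta<\alpha$.

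Since $\mathcal M_{ra}=BGL_r$, we have
$$H_{ra}=\mathbb F\mathbf 1_{ra},\qquad \mathbf 1_a\mathbf 1_{ra}=\mathbf 1_{ra}\mathbf 1_a=(v^{-r}+v^{2-r}+\dots+v^r)\,\mathbf 1_{(r+1)a}.\tag{4}$$
For $r\ge1$, let $\mathcal B_{a,r}\subset\mathcal P_\alpha$ be the set of constituents of the products $Q\mathbf 1_{ra}$, for $Q\in\mathcal P_{\alpha-ra}$. Put $\mathcal B=\bigcup_a\mathcal B_{a,1}$.

**Step 1. Each $\mathcal B_{a,r}$ is contained in $W$.**

The set is empty for large $r$, so we use descending induction on $r$. Let $x=Q\mathbf 1_{ra}$ with $Q\in\mathcal P_{\alpha-ra}$. By the induction on $\alpha$, both $Q$ and $x$ lie in $W$.

Let $Q_0$ be the projection of $Q$ onto the orthogonal complement of $H\mathbf 1_a$, and put $y=Q_0\mathbf 1_{ra}$. By (4),
$$y\equiv x\pmod{\mathbb F\mathcal B_{a,r+1}}.$$
Also by (4), $\Delta Q_0$ has no component in $H\otimes H_{sa}$ for $s\ge1$. Lemma 4 then shows that the component of $\Delta y$ in $H\otimes H_{ra}$ is $Q_0\otimes\mathbf 1_{ra}$. Therefore
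$$(y,y)=(Q_0,Q_0)(\mathbf 1_{ra},\mathbf 1_{ra})\le(Q,Q)(\mathbf 1_{ra},\mathbf 1_{ra})=1+O(v).$$
By the norm test, $x$ has at most one constituent outside $\mathcal B_{a,r+1}$, and its coefficient is $1$. Since $x\in W$ and $\mathcal B_{a,r+1}\subset W$, every constituent of $x$ lies in $W$.

In particular $\mathcal B\subset W$. If $\alpha\not\ge\delta$, every basic word of weight $\alpha$ ends in an exceptional letter, so $\mathcal P_\alpha=\mathcal B$ and we are done. Assume from now on that $\alpha\ge\delta$.

**Step 2. Reduction to $\mathbf 1_\delta^{\,l}$, and a bound on its constituents.**

Let $U\subset H$ be the $\mathbb F$-subalgebra generated by the $\mathbf 1_a$. Let $z$ be the projection of $\mathbf 1_\delta$ onto the orthogonal complement of $U_\delta$. By induction and (4), $H_\beta=U_\beta$ for all $\beta<\delta$. Hence $z$ is primitive.

Each $\mathbf 1_a$ is also primitive, and $\delta\cdot a=0$. By Lemma 4, the commutator $z\mathbf 1_a-\mathbf 1_az$ is primitive. It is therefore orthogonal to both $z\mathbf 1_a$ and $\mathbf 1_az$, and so to itself. By positivity it is zero. Thus $z$ commutes with $U$.

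In a basic monomial of weight $\alpha$, replace each $\mathbf 1_\delta$ by $z$ plus an element of $U_\delta$, and move all factors $z$ to the left. Every resulting term other than a pure power of $z$ lies in $\sum_aH_{\alpha-a}\mathbf 1_a\subset\mathbb F\mathcal B$. So a basic monomial with an exceptional letter has all its constituents in $\mathcal B$.

It remains to treat the constituents of $\mathbf 1_\delta^{\,l}=\sum c_PP$, when $\alpha=l\delta$. The same expansion gives $\mathbf 1_\delta^{\,l}\equiv z^l\pmod{\mathbb F\mathcal B}$. Since $\delta\cdot\delta=0$, Lemma 4 gives $\Delta(z^l)=\sum_j\binom lj z^j\otimes z^{l-j}$. Hence
$$(z^l,z^l)=l!\,(z,z)^l\le l!\,(\mathbf 1_\delta,\mathbf 1_\delta)^l=l!+O(v).$$
By the norm test, $c_P\in\mathbb N$ for $P\notin\mathcal B$, and
$$\sum_{P\notin\mathcal B}c_P^2\le l!.\tag{5}$$

**Step 3. The constituents with full support attain this bound.**

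Let $\mathcal M^\circ\subset\mathcal M_{l\delta}$ be the open substack of sums of simple sheaves at $l$ distinct unbranched points. Over it, $\mathcal F_{(\delta,\dots,\delta)}$ is the $\mathfrak S_l$-torsor of orderings of the points. This torsor is connected, because the flag stack is irreducible.

So the irreducible characters $\chi$ of $\mathfrak S_l$ give pairwise distinct irreducible local systems on $\mathcal M^\circ$. Their intermediate extensions $P_\chi$ occur in $\mathbf 1_\delta^{\,l}$ with coefficients $\chi(1)$. Every member of $\mathcal B$ vanishes on $\mathcal M^\circ$, so $P_\chi\notin\mathcal B$. Since $\sum\chi(1)^2=l!$, inequality (5) forces
$$\mathcal P_{l\delta}=\mathcal B\sqcup\{P_\chi\}_\chi .$$

For a partition $\mu$ of $l$, restriction to $\mathcal M^\circ$ now gives
$$\mathbf 1_{\mu_1\delta}\cdots\mathbf 1_{\mu_s\delta}\equiv\sum_\chi\big[\operatorname{Ind}_{\mathfrak S_\mu}^{\mathfrak S_l}1:\chi\big]\,P_\chi\pmod{R\mathcal B}.$$
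These permutation characters span the character group of $\mathfrak S_l$ over $\mathbb Z$ [M, I.7]. Hence every $P_\chi$ lies in $W$. ∎

## 6. Proof of part 2

Let $W'$ be the subalgebra generated by $\mathfrak U^{\rm tor}$ and the $\mathbf 1_{l[\mathcal O(n)]}$.

**Lemma 5.** *For every vector bundle $V$ there is a word $w$ such that $M_w\in W'$ and $V$ has exactly one flag of type $w$.*

*Proof.* The map $\pi^*\pi_*V\to V$ is generically an isomorphism, so it is injective with torsion cokernel. Bundles on $\mathbb P^1$ split, so $\pi^*\pi_*V=\bigoplus_m\mathcal O(m)^{l_m}$. Put $V_{\ge n}=\bigoplus_{m\ge n}\mathcal O(m)^{l_m}$.

These subsheaves form a flag in $V$. Its type $w$ consists of a torsion class followed by classes $l_m[\mathcal O(m)]$. By Lemma 1, $M_w\in W'$.

Suppose $F\subset V$ has the class of $V_{\ge n}$. Using $\operatorname{Ext}^1(\mathcal O(n),V_{\ge n})=0$ and adjunction, we get
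$$\dim\operatorname{Hom}(\mathcal O(n),F)\ge\langle\mathcal O(n),V_{\ge n}\rangle=\dim\operatorname{Hom}(\mathcal O(n),V).$$
So every map $\mathcal O(n)\to V$ factors through $F$. The images of these maps generate $V_{\ge n}$, so $F\supset V_{\ge n}$. The classes agree, so $F=V_{\ge n}$. ∎

We use the standard properties of Harder–Narasimhan (HN) flags. Such a flag has type $h=(\nu_1,\dots,\nu_s,\tau)$. Its first $s$ factors are semistable bundles of strictly increasing slopes, and its last factor is the torsion subsheaf, possibly zero.

It is the only flag of its type, since each proper step uniquely maximises $\deg-c\operatorname{rk}$ among subsheaves for a suitable $c$. The HN flags form an open substack $\mathcal S\subset\mathcal F_h$. On it, $q_h$ is unramified, since there are no maps from higher to lower slopes. Thus $q_h$ identifies $\mathcal S$ with a locally closed substack of $\mathcal M_\alpha$, whose full preimage is $\mathcal S$.

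**Lemma 6.** *Let $X$ have genus zero. For every $P\in\mathcal P$, there is an element of $W'$ of the form $P+\sum c_{P'}P'$, where each $P'\in\mathcal P$ has support strictly contained in that of $P$.*

*Proof.* Let $Y=\operatorname{supp}P$. Let $h=(\nu_1,\dots,\nu_s,\tau)$ be the HN type of its generic point, and $\mathcal S$ the corresponding stratum. Then $Y\cap\mathcal S$ is open and dense in $Y$, so $P|_{\mathcal S}$ is simple perverse.

*The stratum.* Choose semistable bundles $V_i$ of class $\nu_i$. Since $\deg\omega_X<0$, Serre duality gives $\operatorname{Ext}^1(V_i,V_j)=0$ for $i\le j$. In particular $V_i$ is an open point of the irreducible stack $\mathcal M_{\nu_i}$, so it is the only semistable bundle of its class. Hence $\mathcal S$ consists of the sheaves $V\oplus E$, where $V=\bigoplus V_i$ is fixed and $E\in\mathcal M_\tau$.

Let $t:\mathcal S\to\mathcal M_\tau$ take the torsion subsheaf. Its section $\sigma:E\mapsto V\oplus E$ is smooth and surjective, with connected fibres $\operatorname{Hom}(V,E)\rtimes\operatorname{Aut}V$. Up to shift, pullback along such a map is fully faithful on perverse sheaves and preserves simple objects [BBD, §4.2]. Since $\sigma^*t^*=\mathrm{id}$, we conclude that $P|_{\mathcal S}$ is a shift of $t^*T$, for a simple perverse sheaf $T$ on $\mathcal M_\tau$.

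*The sheaf $T$ lies in $\mathcal P$.* Pull $\operatorname{Res}_{[V],\tau}P$ back along $E\mapsto(V,E)$. Every extension of $V$ by $E$ lies in $\mathcal S$ and has torsion subsheaf $E$. Since $p_!p^*$ is a shift, the result is a shift of $T$.

Now $P$ occurs in some $M_w$. By Lemma 2, a shift of $T$ is a summand of a finite iterated extension of shifted monomials $M_{w''}$. So $T$ is a perverse composition factor of one of them. Lemma 1 gives $T\in\mathcal P_\tau$.

*The element of $W'$.* Let $u_i$ be the word given by Lemma 5 for $V_i$. On the open point $V_i$, the complex $M_{u_i}$ is a shift of the constant sheaf. Put
$$x=M_{u_1}\cdots M_{u_s}\,T\in W'.$$
Computing this product with $p_h$ and $q_h$ shows that $x|_{\mathcal S}$ is a shift of $t^*T$, hence of $P|_{\mathcal S}$.

The support of $x$ lies in the image under $q_h$ of
$$p_h^{-1}(\mathcal M_{\nu_1}\times\dots\times\mathcal M_{\nu_s}\times\operatorname{supp}T).$$
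This stack is irreducible, and $t^{-1}(\operatorname{supp}T)=Y\cap\mathcal S$ is open and dense in it. So $x$ is supported on $Y$. Being semisimple, $x$ is the sum of one shift of $P$ and shifts of members of $\mathcal P$ supported on $Y\setminus\mathcal S$. Multiplying by a power of $v$ proves the lemma. ∎

To finish, fix a quasi-compact open substack $\mathcal U\subset\mathcal M_\alpha$. We show that every $P\in\mathcal P_\alpha$ agrees on $\mathcal U$ with an element of $W'$, by Noetherian induction on $\mathcal U\cap\operatorname{supp}P$.

If this set is empty, take $0$. Otherwise apply Lemma 6. Only finitely many of the $P'$ are nonzero on $\mathcal U$, and their supports meet $\mathcal U$ in strictly smaller closed sets. By induction each agrees on $\mathcal U$ with an element of $W'$, and hence so does $P$.

Every element of $\widehat{\mathfrak U}_\alpha$ restricts to a finite sum on $\mathcal U$, so it too agrees there with an element of $W'$. Thus $W'$ is dense. ∎
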